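\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\NURS}{\mathrm{NURS}}
\newcommand{\gHR}{\mathrm{gH\&R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{The No-Underrun Sampler: Short Proofs and Two Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of the No-Underrun Sampler (NURS) of Bou-Rabee, Carpenter, Liu and
Oberd\"orster consists of three theorems: reversibility, Wasserstein contraction
in Gaussian targets, and a total variation comparison with Hit-and-Run. We give a
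short, self-contained treatment of each. The contraction theorem is proved in
full. The constant in the comparison theorem is lowered from $2$ to the optimal
$1/8$, under an absolute continuity assumption that the original proof uses
tacitly and that cannot be dropped. The reversibility theorem is false as
stated, even for the standard normal target. We show that NURS nevertheless
preserves its target, and that it becomes reversible when a fair coin decides
the order of its two moves.
\end{abstract}

\section{Introduction}

The No-Underrun Sampler (NURS) \cite{NURS} is a Markov chain Monte Carlo method
that needs only values of the target density. It picks a random line through the
current state, makes a small Metropolis move along it, grows a lattice segment
by repeated doubling, and resamples the state from that segment. The line comes
from Hit-and-Run \cite{AD}. The doubling comes from slice sampling \cite{Neal}
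by way of the No-U-Turn Sampler (NUTS) \cite{HG}.

In \cite{NURS}, the lattice is described by offsets from the current state, and
much of the work goes into following those offsets when the state changes. Can
this bookkeeping be avoided? It can, if the set from which the next state is
drawn is described without reference to the starting point. We first review the
existing arguments.

\paragraph*{Reversibility of doubling procedures}
Hoffman and Gelman \cite[Condition C.4]{HG} identified the symmetry behind NUTS:
an orbit is equally likely to be built from each of its points. Andrieu, Lee and
Livingstone \cite[Section 5.4]{ALL} formalize the construction through a
stopping time for the sequence of doubling bits. Durmus et al.\ \cite{DGKSV}
verify the symmetry from an expression for the orbit probabilities. The Gibbs
self-tuning framework \cite{GIST} combines it with an involution on an enlarged
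space, and this is the route taken for NURS in \cite{NURS} and for its analogue
on permutations in \cite{BW}. Balasubramanian \cite{Bala} starts from the same
symmetry and represents state selection as an orthogonal projection.

\paragraph*{Coupling and comparison with Hit-and-Run}
Bou-Rabee, Eberle and Oberd\"orster \cite{BEO} showed that, in a Gaussian
target, the difference of two synchronously coupled Hit-and-Run chains evolves
by random projections. In \cite{NURS} this is carried over to NURS by splitting
each displacement into a mean, a lattice remainder and a discrete Gaussian, and
coupling the shifts so that the remainders agree. The total variation comparison
in \cite{NURS} passes through a piecewise uniform density and two maximal
couplings.

\paragraph*{Contributions}
Our theorems are numbered as in \cite{NURS}. No result of that paper, or of the
others just discussed, is assumed.

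For reversibility, we observe that the possible orbits \emph{partition} a
uniformly placed window. One change of variables then gives detailed balance for
the orbit move. The combinatorial fact underneath is that of Hoffman and Gelman.
Stating it as a partition makes orbit probabilities, the enlarged space and the
involution unnecessary. We do not prove \cite[Theorem 1]{NURS} literally, because
it is false. Its proof treats the Metropolis move and the orbit move separately,
but a product of reversible kernels need not be reversible, and
Proposition~\ref{prop:counter} shows that this one is not in general.
Theorem~\ref{thm:rev} is the corrected statement, for all targets and all
parameters.

For contraction, we observe that a uniformly shifted lattice forgets where on
the line it started. This proves \cite[Theorem 2]{NURS} at full strength, with
no decomposition of the displacement and no coupling of shifts to construct.

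For the comparison with Hit-and-Run, we compute the distance on each line
exactly. It is the distance from uniformity of a random variable modulo the
lattice spacing, for which a sharp bound is classical. This improves
\cite[Theorem 3]{NURS} by a factor of $16$. That theorem assumes only
differentiability almost everywhere, which is not enough. We add the absolute
continuity used in its proof, and we also give a bound that allows jumps.

\paragraph*{Organization of paper}
Section~\ref{sec:nurs} defines the sampler and states Theorem~\ref{thm:rev}.
Sections~\ref{sec:contr} and~\ref{sec:overlap} prove the contraction and
comparison theorems. Section~\ref{sec:rev} proves Theorem~\ref{thm:rev}, and
Section~\ref{sec:counter} gives the counterexamples to reversibility. The proofs
of the three theorems can be read in any order.

\section{The No-Underrun Sampler}\label{sec:nurs}

We write $\mu$ both for a probability measure on $\R^d$ and for its Lebesgue
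density, and take $\{\mu>0\}$ as the state space. Fix a distribution $\tau$ on
the unit sphere, a spacing $h>0$, a threshold $\epsilon\ge0$ and an integer
$M\ge1$. To \emph{resample} from a countable set is to draw one of its points
with probability proportional to $\mu$.

\paragraph*{Orbit selection}
Given a direction $\rho$, an \emph{orbit} is a set of $2^k$ consecutive points
of a lattice $x+h\Z\rho$. Its \emph{blocks} are the orbit itself and the sets
obtained from it by repeated halving. An orbit $\calO$ with endpoints $x^-$ and
$x^+$ \emph{stops} if
\[
 \max\bigl(\mu(x^-),\mu(x^+)\bigr)\ \le\ \epsilon h\sum_{x\in\calO}\mu(x)\;.
\]
Orbit selection from $\theta$ begins with $\calO_0=\{\theta\}$. For
$k=0,\dots,M-1$:
\begin{enumerate}
\item Put $\calO_k^\ext=\calO_k\pm2^kh\rho$, with the sign chosen by a fair coin.
\item If some block of $\calO_k^\ext$ stops, return $\calO_k$.
\item Form $\calO_{k+1}=\calO_k\cup\calO_k^\ext$. Return it if it stops or if
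$k+1=M$.
\end{enumerate}
In the pseudocode of \cite{NURS}, unlike its main text, one-point orbits never
stop. Everything below holds under either convention.

\paragraph*{The transition}
There are two moves in direction $\rho$.
\begin{description}
\item[Shift move $S_\rho$.] Draw $s\sim\Unif([-h/2,h/2))$. Go from $\theta$ to
$\theta+s\rho$ with probability $1\wedge\frac{\mu(\theta+s\rho)}{\mu(\theta)}$,
and otherwise stay.
\item[Orbit move $K_\rho$.] Select an orbit from the current state and resample
from it.
\end{description}
NURS draws $\rho\sim\tau$ and makes these moves in this order, so that
$\pi_\NURS=\E_{\rho\sim\tau}[S_\rho K_\rho]$.

\begin{theorem}\label{thm:rev}
For every $\rho$, both $K_\rho$ and $S_\rho$ are $\mu$-reversible. Consequently,
$\pi_\NURS$ leaves $\mu$ invariant, and NURS with its two moves in random order,
\[
 \pi_{\mathrm{sym}}\ =\ \tfrac12\,\E_{\rho\sim\tau}
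 \bigl[S_\rho K_\rho+K_\rho S_\rho\bigr]\;,
\]
is $\mu$-reversible.
\end{theorem}

The random order costs one coin toss per transition. It cannot be omitted.

\begin{proposition}\label{prop:counter}
Let $d=1$ and $\epsilon h<1$, with $\tau$ and $M\ge1$ arbitrary. Then
$\pi_\NURS$ is not $\mu$-reversible for either of the following targets:
\begin{enumerate}
\item[(a)] the uniform distribution on $(-h/4,h/4)\cup(h,5h/4)$;
\item[(b)] the standard normal distribution.
\end{enumerate}
\end{proposition}

The proofs are in Sections~\ref{sec:rev} and~\ref{sec:counter}.

\paragraph*{Two idealized kernels}
The other two theorems concern kernels that also begin by drawing
$\rho\sim\tau$. \emph{Generalized Hit-and-Run}, $\pi_\gHR$, moves to
$\theta+T\rho$, where $T$ has the probability density
$f_\rho(t)\propto\mu(\theta+t\rho)$. \emph{Uniform-shifted infinite-orbit NURS},
$\pi_{\infty,u}$, draws $s\sim\Unif([-h/2,h/2))$ and resamples from the whole
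lattice $\theta+(s+h\Z)\rho$. We consider these kernels only where they are
defined, that is, at states $\theta$ for which the normalizing integral and sum
are almost surely positive and finite.

\section{Wasserstein contraction in Gaussian targets}\label{sec:contr}

Let $\mu=\mathcal N(0,\C)$ with $\C$ positive definite. Put
$\langle x,y\rangle=x\cdot\C^{-1}y$ and $\|x\|=|\C^{-1/2}x|$. The
$L^2$-Wasserstein distance $\mathcal W(\eta,\nu)$ is the infimum of
$(\E\|X-Y\|^2)^{1/2}$ over all couplings of $X\sim\eta$ and $Y\sim\nu$.

\begin{theorem}\label{thm:contr}
For all $h>0$ and $\theta,\tilde\theta\in\R^d$,
\[
 \mathcal W\bigl(\pi_{\infty,u}(\theta,\cdot),\,
 \pi_{\infty,u}(\tilde\theta,\cdot)\bigr)
 \ \le\ (1-\lambda)\,\|\theta-\tilde\theta\|\;,\qquad
 \lambda\ =\ \frac12\inf_{|\zeta|=1}\E_{\rho\sim\tau}
 \Bigl(\zeta\cdot\frac{\C^{-1/2}\rho}{|\C^{-1/2}\rho|}\Bigr)^2.
\]
\end{theorem}

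\begin{proof}
For every real $a$, the variable $s+a$ is uniform modulo $h$. Given $\rho$, the
law of the lattice $\theta+(s+h\Z)\rho$ is therefore unchanged when $\theta$
slides along $\rho$. Slide it to
$\Pi_\rho\theta=\theta-\langle\theta,\rho\rangle\rho/\|\rho\|^2$. By Pythagoras,
$\mu(\Pi_\rho\theta+t\rho)\propto e^{-t^2\|\rho\|^2/2}$ as a function of $t$.
Hence, if $Z$ is drawn from $s+h\Z$ with these weights,
\[
 \Pi_\rho\theta+Z\rho\ \sim\ \pi_{\infty,u}(\theta,\cdot)\;.
\]
The law of $(\rho,Z)$ does not involve $\theta$, so we may use the same pair for
$\tilde\theta$. The two new states then differ by $\Pi_\rho z$, where
$z=\theta-\tilde\theta$, and
\[
 \E\|\Pi_\rho z\|^2\ =\ \|z\|^2-\E\frac{\langle z,\rho\rangle^2}{\|\rho\|^2}
 \ \le\ (1-2\lambda)\|z\|^2\ \le\ (1-\lambda)^2\|z\|^2\;.
\]
For $z\ne0$, the first inequality is the definition of $\lambda$ applied with
$\zeta=\C^{-1/2}z/\|z\|$.
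\end{proof}

The last display is the projection estimate of \cite{BEO}. The resulting
coupling is the one that \cite{NURS} builds by aligning two lattices.

\section{Sharp overlap with Hit-and-Run}\label{sec:overlap}

Let $\TV(\eta,\nu)=\sup_A|\eta(A)-\nu(A)|$. For $f:\R\to\R$, let $V(f)$ be the
supremum of $\sum_i|f(t_{i+1})-f(t_i)|$ over finite increasing sequences
$(t_i)$.

\begin{theorem}\label{thm:overlap}
Fix $\theta$ and $h>0$. Suppose that $\mu$ is differentiable at
$\pi_\gHR(\theta,\cdot)$-almost every point, and that
$t\mapsto\mu(\theta+t\rho)$ is locally absolutely continuous for $\tau$-almost
every $\rho$. Then
\begin{equation}\label{eq:tv}
 \TV\bigl(\pi_\gHR(\theta,\cdot),\,\pi_{\infty,u}(\theta,\cdot)\bigr)
 \ \le\ \frac h8\int_{\R^d}|\nabla\log\mu(\theta')|\;\pi_\gHR(\theta,d\theta')\;.
\end{equation}
\end{theorem}

The theorem follows from a bound on each line, which needs no regularity.

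\begin{lemma}\label{lem:line}
Given $\rho$, the laws of the displacements along $\rho$ under $\pi_\gHR$ and
$\pi_{\infty,u}$ are at total variation distance at most $hV(f_\rho)/8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Since $f_\rho\ge0$, its derivative vanishes almost everywhere on $\{f_\rho=0\}$.
By absolute continuity,
\[
 V(f_\rho)\ =\ \int|f_\rho'(t)|\,dt
 \ \le\ \int|\nabla\log\mu(\theta+t\rho)|\,f_\rho(t)\,dt\;.
\]
Insert this into Lemma~\ref{lem:line} and average over $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Write $f=f_\rho$ and $F(t)=h\sum_{k\in\Z}f(t+kh)$. The function $F$ has period
$h$ and mean $1$ over a period. Under $\pi_{\infty,u}$, the shift $s$ has density
$1/h$, and then $t\in s+h\Z$ is chosen with probability $hf(t)/F(t)$. So the
displacement has density $f/F$. Summing over periods, the distance in question is
\begin{equation}\label{eq:exact}
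 \frac12\int_\R\frac fF\,|F-1|\,dt\ =\ \frac1{2h}\int_0^h|F-1|\,dt\;.
\end{equation}
If $F$ is finite at $a$ and $b$, where $a<b<a+h$, then
\[
 2|F(b)-F(a)|\ =\ |F(b)-F(a)|+|F(a+h)-F(b)|\ \le\ hV(f)\;,
\]
because the points $a+kh$ and $b+kh$ interlace. Thus $F$ is almost everywhere
within $hV(f)/4$ of some constant. Its standard deviation over a period is then
at most $hV(f)/4$, and by Cauchy--Schwarz so is $\frac1h\int_0^h|F-1|\,dt$.
\end{proof}

The right side of \eqref{eq:exact} is the distance from uniformity of $T$ modulo
$h$, for $T\sim f$. The bound $hV(f)/8$ on that distance is classical and is
usually attributed to Kemperman; see \cite{Engel}, and \cite{DL} for related
estimates.

\paragraph*{The constant and the hypothesis}
Take $d=1$ and $\mu=\Unif((0,3h/2))$. Then $F$ equals $4/3$ on half of each
period and $2/3$ on the other half. The sign of $\rho$ is irrelevant, so by
\eqref{eq:exact} the two kernels are at distance $1/6=hV(f)/8$. This density is
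differentiable almost everywhere, yet the integral in \eqref{eq:tv} is zero.
Absolute continuity therefore cannot be dropped, whatever the constant.

Now replace the two jumps by steep linear ramps centered at them. This preserves
$\int f$ and $V(f)$, and it changes $F$ arbitrarily little in $L^1([0,h])$. The
integral in \eqref{eq:tv} becomes $V(f)$, so the constant $1/8$ is optimal.

\section{Proof of Reversibility}\label{sec:rev}

Fix $\rho$, and call $W_w=\{w+jh\rho:0\le j<2^M\}$ the \emph{window} at $w$.
A block of $W_w$ is \emph{admissible} if none of its proper blocks stops.
One-point blocks are admissible, and any two blocks are nested or disjoint. Hence
the maximal admissible blocks form a partition $\calP_w$ of $W_w$. No starting
point enters its definition.

\begin{lemma}\label{lem:cell}
The orbit selected from $\theta$ is the cell of $\calP_{\theta-Uh\rho}$ that
contains $\theta$, where $U$ is uniform on $\{0,\dots,2^M-1\}$.
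\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Let $\varphi,\psi\ge0$ be bounded and measurable, and write
$[\varphi]_\calO=\sum_{x\in\calO}\mu(x)\varphi(x)$. Resampling from $\calO$
gives $\psi$ the mean $[\psi]_\calO/[1]_\calO$. Apply Lemma~\ref{lem:cell} and,
for each value $u$ of $U$, substitute $w=\theta-uh\rho$. The sum over $u$ becomes
a sum over the points of $W_w$, which we group by cells:
\[
 \int\mu(\theta)\,\varphi(\theta)\,K_\rho\psi(\theta)\,d\theta
 \ =\ 2^{-M}\int_{\R^d}\ \sum_{\calO\in\calP_w}
 \frac{[\varphi]_\calO\,[\psi]_\calO}{[1]_\calO}\ dw\;,
\]
with $0/0=0$. The right side is symmetric in $\varphi$ and $\psi$, so $K_\rho$
is reversible.

The shift is an ordinary Metropolis move. Rejections leave the state fixed, and
accepted moves have weight
$h^{-1}\bigl(\mu(\theta)\wedge\mu(\theta+s\rho)\bigr)\,d\theta\,ds$, which is
preserved by $(\theta,s)\mapsto(\theta+s\rho,-s)$. So $S_\rho$ is reversible too.

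Both moves thus preserve $\mu$, and $S_\rho K_\rho$ has adjoint $K_\rho S_\rho$
in $L^2(\mu)$. Averaging over $\rho$ gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
Toss all $M$ coins and double $M$ times, ignoring the tests. This gives
$\calO_0\subset\dots\subset\calO_M=W_{\theta-Uh\rho}$, where the binary digits
of $U$ record which doublings went backward. So $U$ is uniform, and the $\calO_k$
are exactly the blocks of this window that contain $\theta$.

With the tests restored, the procedure forms $\calO_k$, $k\ge1$, exactly when
none of $\calO_1,\dots,\calO_{k-1}$ stops and no block of
$\calO_0^\ext,\dots,\calO_{k-1}^\ext$ stops. This list contains every proper
block of $\calO_k$ except $\calO_0$. The exception is harmless: as
$\mu(\theta)>0$, the orbit $\calO_0$ stops only if $\epsilon h\ge1$, and then
$\calO_0^\ext$ stops as well. The procedure therefore returns the largest
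admissible $\calO_k$, which is the cell containing $\theta$.
\end{proof}

\section{Failure of Reversibility in Fixed Order}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
In dimension one, neither move depends on the sign of $\rho$, so
$\pi_\NURS=S_1K_1$.

(a) Split the support, up to a point, into
\[
 A=(-h/4,0)\;,\qquad B=(0,h/4)\;,\qquad C=B+h\;.
\]
From any point of $A$, the shift lands at a point $z\in B$ with probability
$1/4$. With probability $1/2$ the first doubling proposes $z+h$, which is
accepted because $\epsilon h<1$. The only points of $z+h\Z$ with positive
density are $z$ and $z+h$, so $z+h\in C$ is then selected with probability $1/2$.
Thus $\pi_\NURS(x,C)\ge1/16$ for all $x\in A$.

From $C$, the shift cannot leave $C$, since the rest of the support is more than
$h/2$ away. The orbit move then stays in $C+h\Z$, which misses $A$. Thus
$\pi_\NURS(x,A)=0$ for all $x\in C$, and detailed balance fails.

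(b) Let $r(y)=K_1(y,\{y\})$. A transition from $x$ to $y$ with $0<|x-y|<h/2$
must shift to $y$ and then remain there. On this strip, the measure
$\mu(dx)\,\pi_\NURS(x,dy)$ therefore has density
$h^{-1}(\mu(x)\wedge\mu(y))\,r(y)$. Reversibility would give $r(x)=r(y)$ almost
everywhere on the strip, so $r$ would be almost everywhere constant on $\R$.

If $|y|<h/2$, then $y$ is the unique maximizer of $\mu$ on $y+h\Z$. An orbit has
at most $2^M$ points, so $r(y)>2^{-M}$. On the other hand, let $y\to\infty$. In
each block of each window containing $y$, the leftmost point carries a fraction
of the weight that tends to $1$. Since $\epsilon h<1$, eventually no block stops,
and the orbit is the whole window. So $r(y)$ tends to the probability that $y$ is
the leftmost point of the window, which is $2^{-M}$ by Lemma~\ref{lem:cell}.
Hence $r$ is not almost everywhere constant.
\end{proof}

\section{Conclusion \& Outlook}

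Each theorem comes from one description of the set on which NURS resamples. A
finite orbit is a cell of a partition. An infinite orbit has a law that depends
only on its line. Resampling from an infinite orbit divides the density on the
line by its periodization.

Proposition~\ref{prop:counter} does not affect the invariance of the target under
NURS, nor the sampler of \cite{BW}, which has no shift move. It does matter for
spectral or conductance arguments that need a self-adjoint kernel, and these can
be applied to $\pi_{\mathrm{sym}}$ instead. As in \cite{NURS},
Theorems~\ref{thm:contr} and~\ref{thm:overlap} concern only the idealized kernel
$\pi_{\infty,u}$. Their extension to finite orbits with a Metropolis-adjusted
shift is not addressed here.

\end{document}
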